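# The Matrix Element Method at next-to-leading order QCD matched to a parton shower: Exact event weights for hadronic jet production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The next-to-leading-order (NLO) event weights used in the Matrix Element Method (MEM) contain at most one additional parton. The omitted radiation is known to shift the extracted top-quark mass by several GeV. In this article we calculate the weight of a measured jet event as predicted by an NLO calculation matched to a parton shower, with all emissions included. The weight is obtained as the exact mean value of a random variable built from one generator run and trial showers. No binning, smearing, root finding or enumeration of shower histories is involved. The method applies to any number of jets, to the standard jet algorithms and to any shower with computable rates and invertible momentum mappings. We derive the variance and show that it is finite under boundedness conditions on the generator. For single top-quark production, with a shower in which the top quark takes the recoil, we bound the variance by a polynomial in the number of trial emissions. Under an additional infrared-safety assumption, variance and cost are bounded independently of the shower cut-off.

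## 1 Introduction

The Matrix Element Method [1] uses the differential cross section, evaluated for a recorded event, as the likelihood of that event. Its estimators are reliable to the extent that this cross section describes the data. Any missing effect leads to a bias which has to be removed by calibration. Much work has therefore gone into the inclusion of QCD radiation.

Initial-state radiation was studied in ref. [2], and NLO corrections for uncoloured final states in ref. [3]. Martini and Uwer obtained NLO weights for jets by means of a modified $3\to2$ clustering [4] and applied them to single top-quark production at the LHC [5]. The modification of the jet algorithm was later avoided in refs. [6–8]. Ref. [6] also supplies the first emission with a POWHEG Sudakov factor. More recently, POWHEG ingredients have been used to construct NLO likelihoods for Higgs-boson pairs [9] and NLO classifiers for $W$-boson pairs [10]. In all of these approaches the weight accounts for at most one additional parton.

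The inclusion of a parton shower was named as an open problem in ref. [5], and it has turned out to be important. Kraus, Martini and Uwer analysed showered single top-quark events with fixed-order NLO weights and found $163.75\pm1.83$ GeV for an input mass of $173.2$ GeV [8]. For top-quark pairs a shift of about 4 GeV was observed [11]. Multiple emissions do enter shower deconstruction [12], which sums over the histories of a simplified shower for a set of resolved subjets. Their effect can also be learned with neural networks [13]. Both methods approximate the distribution of the actual generator. To our knowledge, an exact evaluation of the matched (NLO+PS) cross section at prescribed jet variables has not been given.

In this article we provide such an evaluation. A generated event close to the measured one is moved onto it by one Lorentz transformation per jet. The move is accepted with a probability that can be realised by a trial shower. The accepted event is then weighted with the number of attempts needed to move it away again. We prove that the mean value of this weight is exactly the NLO+PS cross section.

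Several statistical ingredients are known. Chib and Jeliazkov expressed a density through Metropolis acceptance probabilities [14]. Reciprocal probabilities can be estimated by counting attempts [15], and Qin et al. used this to remove the bias of density estimates in computer graphics [16]. What is new here is a construction of this kind for a matched shower followed by a jet algorithm, together with the variance bounds. All results are analytic, and no numerical study is reported.

Section 2 defines the showered event weight and gives a suitable phase space parameterisation. In section 3 we construct the estimator and derive its mean value and variance. Section 4 treats single top-quark production, and section 5 contains the conclusions.

## 2 The Matrix Element Method

### 2.1 Event definition and likelihood

We consider the hadronic production of $n$ jets. For a final state with momenta $p_1,\dots,p_M$, the jet algorithm and the selection either reject the event or return disjoint, non-empty sets $I_1,\dots,I_n$ of partons. The jet momenta are $J_k=\sum_{i\in I_k}p_i$, and the remaining partons form the set $I_0$. Nothing else is assumed about the algorithm. In particular, the $k_t$ and anti-$k_t$ algorithms are covered, with or without a veto on further jets. A jet may be top-tagged or consist of a single identified particle.

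Following refs. [5, 8], the event is described by the $r=3n-2$ variables

$$x=(\eta_1;\;E_2,\eta_2,\phi_2;\;\dots;\;E_n,\eta_n,\phi_n),\tag{2.1}$$

which lie in a bounded fiducial region $\mathcal X$. They fix neither the jet masses nor the total transverse momentum of the jets. For $N$ measured events and a model parameter $\theta$, the event weight and the likelihood are

$$w(x)=\frac{d^r\sigma}{dx},\qquad 
\mathcal L(\theta)=\prod_{i=1}^N\frac{w(x_i|\theta)}{\sigma_{\rm fid}(\theta)},\qquad \sigma_{\rm fid}=\int_{\mathcal X}dx\,w(x).\tag{2.2}$$

Transfer functions are taken to be $\delta$-functions. Non-trivial ones add an integration over $x$ which is linear in $w$.

### 2.2 The Matrix Element Method with a parton shower

A history $H$ consists of a Born point $y$ and a sequence of branchings $(t_i,\zeta_i)$, ordered in the evolution variable $t$. The point $y$ includes flavours and colour flow. The symbol $\zeta$ collects the two remaining radiation variables and the discrete choices, such as emitter and recoiler. A generator of the POWHEG type [17] produces histories according to

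$$d\sigma=\bar B(y)\,dy\;\prod_i\lambda_H(t_i,\zeta_i)\,dt_i\,d\zeta_i\;e^{-S_H},\qquad 
S_H=\int dt\,d\zeta\;\lambda_H(t,\zeta).\tag{2.3}$$

Here $\bar B$ is the integrable NLO cross section at fixed Born kinematics. The function $\lambda_H(t,\zeta)\ge0$ is the branching rate of the configuration which $H$ has reached just before $t$. It includes all vetoes and ratios of parton distribution functions (PDFs), and it vanishes for choices which are not available. For the first emission it is the ratio of the real to the Born cross section.

If the shower restarts after the first emission, $t$ runs through two consecutive intervals. Samples which start from a higher multiplicity have the same form and are simply added.

We make two assumptions.

**(A)** The rate $\lambda_H$ can be evaluated at any point, $S_H$ is finite, and branchings of a fixed configuration can be generated.

**(B)** For fixed discrete choices $\ell$, the map from the continuous variables of $H$ to the final momenta is one-to-one. Its inverse and its Jacobian can be computed, and the latter is non-zero almost everywhere.

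These are the ingredients used to reconstruct histories in multi-jet merging [18]. Hadronisation and the underlying event are not part of eq. (2.3).

Three problems prevent a direct calculation of $w(x)$ from eq. (2.3):

1. The constraint that the jet variables equal $x$ must be solved for any number of partons.
2. The Sudakov factor $e^{-S_H}$ is not known in closed form.
3. Deforming a history can violate the ordering, cross the cut-off or change the clustering. A history with jet variables $x$ may therefore have no allowed counterpart at a neighbouring point. Moving generated events to $x$ and reweighting them misses part of the cross section.

### 2.3 Phase space parameterisation

The first problem is solved by extending the two-parton factorisation of ref. [8] to arbitrary multiplicity. We define the *shape* $\omega$ of an event as the collection of

- the discrete choices $\ell$ and the sets $I_0,\dots,I_n$,
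- the jet masses $\mu_k$ and the momenta of the constituents in the rest frames of their jets,
- the momenta of the partons in $I_0$.

Appendix A shows that $x$ and $\omega$ determine all momenta in closed form. With the momentum fractions $\xi_\pm$ of the incoming partons, the phase space measure factorises as

$$d\xi_+d\xi_-\,dR_M=\mathcal J\,dx\,d\omega,\qquad
\mathcal J=\frac{2(2\pi)^{4-3M}}{s}\;\frac{J_1^\perp\cosh\eta_1}{2E_1}\;\prod_{k=2}^n\frac{J_k^\perp}{2\cosh\eta_k}.\tag{2.4}$$

Changing $x$ at fixed $\omega$ applies one Lorentz transformation to each jet. It leaves all invariants inside a jet unchanged.

We run the generator with $\bar B$ replaced by a normalised density $g(y)$ which is positive on the whole Born phase space. It may be concentrated near the measured event. By (B), for each $\ell$ there is a computable function $\rho_\ell$ with

$$g(y)\,dy\prod_i\lambda_H(t_i,\zeta_i)\,dt_i\,d\zeta_i=\rho_\ell\;d\xi_+d\xi_-\,dR_M .$$

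Let $\chi(x,\omega)=1$ if three conditions hold, and $\chi=0$ otherwise:

- The momenta are physical.
- The inverse mappings yield an allowed history.
- The jet algorithm and the selection, applied to these momenta, return the sets recorded in $\omega$.

Every selected history corresponds to exactly one pair $(x,\omega)$ with $\chi=1$. The generator thus produces these pairs with the probability density

$$f(x,\omega)=b(x,\omega)\,e^{-S(x,\omega)},\qquad b=\chi\,\mathcal J\rho_\ell,\tag{2.5}$$

and the event weight is

$$w(x)=\int d\omega\;f(x,\omega)\,O(x,\omega),\qquad O=\frac{\bar B(y)}{g(y)}.\tag{2.6}$$

The integral includes the sum over the discrete entries of $\omega$. Evaluating $b$ and $O$ requires one call of the jet algorithm and one pass through the inverse mappings.

## 3 Calculation of event weights with NLO+PS accuracy

### 3.1 Preliminaries

In this subsection the shape $\omega$ is fixed. We write $H_u$, $b_u$, $\lambda_u$, $S_u$ and $f_u$ for the quantities belonging to the jet variables $u$. Integrals over rates are understood to be over $t$ and $\zeta$.

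For $b_u,b_x>0$ we define the acceptance probability

$$\alpha(u\to x)=\min\Big(1,\frac{b_x}{b_u}\Big)\,\exp\Big(-\int(\lambda_x-\lambda_u)_+\Big),\tag{3.1}$$

where $z_+=\max(z,0)$. In all other cases $\alpha=0$. This is a factorised Metropolis probability [19]. By (A) it is strictly positive whenever $b_u$ and $b_x$ are. Since $\lambda_u+(\lambda_x-\lambda_u)_+=\max(\lambda_u,\lambda_x)$, it obeys

$$f_u\,\alpha(u\to x)=\min(b_u,b_x)\,\exp\Big(-\int\max(\lambda_u,\lambda_x)\Big)=f_x\,\alpha(x\to u).\tag{3.2}$$

A test which succeeds with probability $\alpha(u\to x)$ can be carried out without computing a Sudakov factor. The first factor in eq. (3.1) is explicit. For the second we run a trial shower [18] along $H_x$. It generates points $(t,\zeta)$ with intensity $\lambda_x$ and does not apply them to the configuration. Each point is marked with probability $(1-\lambda_u/\lambda_x)_+$.

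The marked points form a Poisson process with intensity $(\lambda_x-\lambda_u)_+$. The probability that none is marked is therefore the exponential in eq. (3.1). This solves the second problem.

### 3.2 The event weight

We choose a window $Q=\prod_{j=1}^r[-h_j,h_j]$ of volume $v$. For the azimuthal angles we take $h_j=\pi/k_j$ with an integer $k_j\ge2$. For a measured event $x$, a random variable $W$ is defined as follows.

1. Generate one event and apply the jet algorithm, obtaining $(u,\omega)$. If the event is rejected or $u\notin x+Q$, set $W=0$.
2. Construct the history belonging to $(x,\omega)$ and perform the test $\alpha(u\to x)$. If it fails, set $W=0$.
3. Otherwise draw $u'$ uniformly from $x+Q$ and perform the test $\alpha(x\to u')$. Repeat this independently until the first success, and let $G$ be the number of attempts.
4. Set
$$W=\frac{G}{v}\,O(x,\omega).\tag{3.3}$$

**Result 1.** *Assume (A) and (B). For almost every $x$, and for every window and every admissible $g$, the procedure terminates with probability one and*

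$$E[W]=w(x).\tag{3.4}$$

*The mean number of attempts per generated event is $v\int d\omega\,f(x,\omega)$. If $\bar B\ge0$, then $W\ge0$.*

To prove this, we note that a single attempt in step 3 succeeds with probability

$$\bar\alpha(x,\omega)=\frac1v\int_{x+Q}du\;\alpha(x\to u).\tag{3.5}$$

We first show that $\bar\alpha>0$ almost everywhere on the set $\{b>0\}$. Fix $\omega$ and consider the open boxes with rational corners which meet $\{b>0\}$ in a set of measure zero. There are countably many, so their union contains only a null part of $\{b>0\}$.

Every other point of $\{b>0\}$ has a part of $\{b>0\}$ of positive measure in each of its neighbourhoods. Since $\alpha>0$ there, such a point has $\bar\alpha>0$ for every window. The exceptional set depends on neither $Q$ nor $g$. By Fubini's theorem, for almost every $x$ we have $\bar\alpha(x,\omega)>0$ for almost all $\omega$ with $f(x,\omega)>0$.

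By eq. (3.2), the probability of reaching step 3 with a shape in $d\omega$ is

$$d\omega\int_{x+Q}du\;f_u\,\alpha(u\to x)=d\omega\;f_x\int_{x+Q}du\;\alpha(x\to u)=v\,\bar\alpha(x,\omega)\,f(x,\omega)\,d\omega.\tag{3.6}$$

Shapes with $\bar\alpha=0$ thus reach step 3 with probability zero. For all others, $G$ is geometrically distributed with

$$E[G\,|\,\omega]=\frac1{\bar\alpha},\qquad E[G^2\,|\,\omega]=\frac{2-\bar\alpha}{\bar\alpha^2}.\tag{3.7}$$

The factors $\bar\alpha$ in eqs. (3.6) and (3.7) cancel. This gives the stated mean number of attempts, and $E[W]=\int d\omega\,fO=w(x)$.

The count $G$ thus solves the third problem. A history which can be reached from only a small part of the window is found less often, and its weight is larger by exactly the inverse factor.

Two extensions follow from the same calculation. If $\bar B$ is available only as a Monte Carlo integral, an independent unbiased estimate of it may be used in step 4. Moreover, $O$ may be multiplied by any bounded function of $H_x$. The method therefore also produces weighted showered events which have exactly the measured jet variables.

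### 3.3 Statistical uncertainty

Eqs. (3.6) and (3.7) give the second moment

$$E[W^2]=\frac1v\int d\omega\;f\,O^2\,\Big(\frac2{\bar\alpha}-1\Big).\tag{3.8}$$

For $\bar\alpha=1$ this is the second moment of a narrow histogram bin of volume $v$. In general, $\bar\alpha$ comes arbitrarily close to zero near corners of the allowed region, and it is not evident that the integral converges.

At fixed $\omega$, let $b^+(x,\omega)$ be the supremum of $b_u$ over $u\in x+Q$. Let $S^-(x,\omega)=\int\inf_u\lambda_u$, where the infimum is over those $u\in x+Q$ with $b_u>0$. Null sets are ignored in both.

**Result 2.** *Under (A) and (B),*

$$\int dx\,d\omega\;\frac{f}{\bar\alpha}\;\le\;2^r\int dx\,d\omega\;b^+e^{-S^-}.\tag{3.9}$$

*If the number of partons and the functions $b$ and $O$ are bounded, then $\int dx\,E[W^2]<\infty$. In particular, $W$ has finite variance for almost every $x$.*

The boundedness conditions correspond to a shower with a cut-off and with non-singular PDF ratios and Jacobians. No regularity of the jet algorithm is needed.

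For the proof we divide the space of the variables $x$ into cells $C$ with side lengths $h_j$. Then $v=2^r|C|$, and $C\subset x+Q$ for every $x\in C$. Fix $\omega$ and a cell. Let $b_C$ and $S_C$ be defined like $b^+$ and $S^-$, with $C$ in place of the window. For almost all $u,x\in C$ with $b_u,b_x>0$,

$$\min(b_u,b_x)\ge\frac{b_ub_x}{b_C},\qquad 
\int\max(\lambda_u,\lambda_x)=S_u+S_x-\int\min(\lambda_u,\lambda_x)\le S_u+S_x-S_C .$$

Inserting these into eq. (3.2) gives $\alpha(x\to u)\ge f_u\,e^{S_C}/b_C$. Hence

$$\bar\alpha(x,\omega)\ge\frac{e^{S_C}}{v\,b_C}\int_Cdu\,f_u,
\qquad\text{and so}\qquad
\int_Cdx\,\frac{f_x}{\bar\alpha}\le2^r|C|\;b_C\,e^{-S_C}.\tag{3.10}$$

The second inequality is trivial if $f$ vanishes almost everywhere on $C$. For every $x\in C$ we have $b_Ce^{-S_C}\le b^+e^{-S^-}$. Summing over the cells and integrating over $\omega$ proves eq. (3.9).

The function $b^+$ vanishes unless $x\in\mathcal X+Q$ and all jet masses and all energies in $I_0$ are below $\sqrt s$. At bounded multiplicity this region has finite measure. Since $S^-\ge0$, the right-hand side of eq. (3.9) is finite, and eq. (3.8) completes the proof.

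**Small windows.** Suppose in addition that the discontinuities form a null set. By this we mean that for almost every $(x,\omega)$ one of the following holds:

- The function $b$ vanishes near $x$.
- It is positive and continuous at $x$, and $\int|\lambda_u-\lambda_x|\to0$ for $u\to x$.

Fix $0<\delta<1$ and call a cell good if $\bar\alpha\ge1-\delta$ at all its points with $b>0$. Good cells contribute at most $(1-\delta)^{-1}\int f$ to the left-hand side of eq. (3.9). By eq. (3.10), the others contribute at most $2^r\sup b$ times their total measure.

Almost every point lies in a good cell once the window is small enough, so this measure tends to zero by dominated convergence. Since $\delta$ is arbitrary, $\int f/\bar\alpha\to\int f$. For small windows, removing the bin bias thus costs nothing in the integrated second moment at leading order in $1/v$.

**Comparison with a histogram.** At fixed window, $K$ runs give an error proportional to $K^{-1/2}$ for any $r$. A centred histogram bin of width $h$ has, for a smooth density, a bias of order $h^2$ and a variance of order $1/(Kh^r)$. The number of runs needed for an accuracy $\epsilon$ is therefore reduced from order $\epsilon^{-2-r/2}$ to order $\epsilon^{-2}$.

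## 4 Application: Showered event weights for single top-quark production

Results 1 and 2 apply to the event definition of refs. [5, 8], with $J_1$ the top-tagged jet and $J_2$ the hardest light jet. However, eq. (3.9) does not say how the variance grows with the number of emissions.

A rapid growth is a real possibility. Reweighting $T$ independent accept–reject decisions from a probability $p'$ to a probability $p$ gives the second moment $[1+(p-p')^2/(p'(1-p'))]^T$. We now show that, for a class of showers adapted to this process, there are exact estimators without such exponential growth.

### 4.1 Setup

We consider $s$- or $t$-channel production of a stable top quark which is not clustered. The light partons are massless. They are clustered by any algorithm which commutes with longitudinal boosts and with a common rescaling of the momenta, such as anti-$k_t$. The overall azimuth is uniformly distributed and is dropped. In this section we use

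$$x=(\ln J^\perp,\;y_J,\;\eta_t),\qquad a=(\ln p^\perp,\;y_p,\;\eta_t),\tag{4.1}$$

where $J$ is the hardest jet, $p$ is the light Born parton, and $y_J$, $y_p$ are rapidities. Fiducial cuts are applied to $x$. Each Born flavour channel is treated separately.

The generator is written as a veto algorithm. It proposes trial branchings $(\tau_i,\zeta_i)$ at the scales $p^\perp e^{-\tau_i}$ and accepts or rejects each of them. Now $\omega$ denotes the list of trials and decisions, and $T$ is its length, which is finite with probability one. We write $\pi_i(a)$ for the probability of the $i$-th decision recorded in $\omega$. It may depend on the $i$-th trial and on the whole earlier list. We assume the following.

**(R)** The distribution of the next trial, given the earlier list, does not depend on $a$. At fixed $\omega$, a change of $a_1$ rescales all light partons, a change of $a_2$ boosts them, and $a_3$ does not act on them. The top quark keeps its pseudo rapidity and balances the transverse momentum.

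**(L)** For all lists, $|\pi_i(a)-\pi_i(a')|\le L\|a-a'\|$ whenever $a_3=a_3'$. Here $L\ge1$ is a constant and $\|\cdot\|$ is the maximum norm. The function $\bar B(a)$ is non-negative and Lipschitz continuous, and it has bounded support.

Mappings satisfying (R) are easily given. Let $k=p^\perp e^{-\tau}$, and let $e_\psi$ be a unit vector in the rapidity–azimuth plane.

- A final-state parton $i$ splits into partons with transverse momenta $zp_i^\perp$ and $(1-z)p_i^\perp$. They are displaced from it by $(1-z)\Delta\,e_\psi$ and $-z\Delta\,e_\psi$, where $\Delta=k/(z(1-z)p_i^\perp)$.
- An emission from a beam or from the top quark adds a parton with transverse momentum $k$ at rapidity $y_p+\Delta y$.

The incoming momenta follow from momentum conservation. The idea of giving the transverse recoil to the heavy system is taken from the PanGlobal shower [20]. We make no claim about logarithmic accuracy.

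Assumption (R) does not restrict the acceptance probabilities. They may contain splitting functions, eikonal terms, PDF ratios and the POWHEG ratio for the first emission. Assumption (L) requires that cut-offs are switched on continuously and that these ratios are regular.

By (R), the jet variables are $x=a+D(\omega)$, where $D$ does not depend on $a$ and $D_3=0$. Let $d\nu(\omega)$ be the measure generated by the trials, summed over the decisions. It does not depend on $a$ either. Thus

$$w(x)=\int d\nu(\omega)\;\bar B(a)\prod_{i=1}^T\pi_i(a)\,\Big|_{a=x-D(\omega)}.\tag{4.2}$$

### 4.2 Dependence on the number of emissions

Let $m$ be a power of two. We draw a reference point $c$ with $c_3=x_3$ and with $(c_1,c_2)$ uniform in a rectangle of area $A$. The rectangle contains all points within unit distance of the projected support of $\bar B$. We then run the generator for at most $m$ trials, taking the decisions with the probabilities

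$$\tilde\pi_i=\frac{\pi_i(c)+1/m}{1+2/m}.\tag{4.3}$$

The probabilities of acceptance and rejection still add up to one. This is a reweighted veto algorithm [21] with a defensive admixture [22].

Let $\omega_m$ be the resulting list, including the information whether a further trial exists, and let $d\nu_m$ be the corresponding measure. For $a_3=x_3$ we set

$$Z_m(a)=A\,\bar B(a)\,q(a-c)\prod_{i\le\min(T,m)}\frac{\pi_i(a)}{\tilde\pi_i},\qquad 
q(d)=\prod_{j=1}^2\frac1h\Big(1-\frac{|d_j|}h\Big)_+,\qquad h=\frac1{Lm}.\tag{4.4}$$

This function has three properties.

**Mean value.** The pair $(c,\omega_m)$ has the distribution $A^{-1}d^2c\,d\nu_m\prod_i\tilde\pi_i$. The factors $\tilde\pi_i$ cancel against those in eq. (4.4), and $q$ integrates to one over $c$. For any functions $F(\omega_m)\ge0$ and $d(\omega_m)$ with $d_3=0$, we therefore have

$$E\big[F\,Z_m(x-d)\big]=\int d\nu_m\;F\;\bar B(x-d)\prod_{i\le\min(T,m)}\pi_i(x-d).\tag{4.5}$$

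**Upper bound.** Where $q\neq0$, assumption (L) gives $\pi_i(a)\le\pi_i(c)+1/m=(1+2/m)\tilde\pi_i$. A product of at most $m$ ratios $\pi_i/\tilde\pi_i$ is thus below $e^2$, and

$$0\le Z_m\le C_0\,m^2,\qquad C_0=e^2AL^2\sup\bar B.\tag{4.6}$$

**Continuity.** Since $\tilde\pi_i\ge1/(m+2)$, each ratio has a Lipschitz constant of at most $3Lm$. The function $q$ is bounded by $L^2m^2$ and has a Lipschitz constant of at most $2L^3m^3$. We apply the product rule inside the window and note that $Z_m$ vanishes on its boundary and outside it. This gives

$$|Z_m(a)-Z_m(a')|\le C_1\,m^4\,\|a-a'\|,\tag{4.7}$$

where $C_1$ depends only on $A$, $L$ and $\bar B$.

We now choose $m\in\{1,2,4,\dots\}$ at random with probability $P_m=3/(4m^2)$. The mean number of decided trials per run is then at most $\sum_mmP_m=3/2$. Let $F_m=1$ if $m/2<T\le m$, with $F_1=1$ also for $T=0$, and let $F_m=0$ otherwise. Define

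$$W'=\frac{F_m}{P_m}\,Z_m\big(x-D(\omega)\big).\tag{4.8}$$

**Result 3.** *Assume (R) and (L). For every $x$,*

$$W'\ge0,\qquad E[W']=w(x),\qquad E[W'^2]\le\frac{64}{3}\,C_0\,w(x)\,\big\langle\max(1,T)^4\big\rangle_x.\tag{4.9}$$

*The average $\langle\cdot\rangle_x$ refers to the unmodified generator at fixed $x$.*

Indeed, every finite list has $F_m=1$ for exactly one $m$. Summing eq. (4.5) over $m$ therefore reproduces eq. (4.2). By eq. (4.6),

$$E[W'^2]=\sum_m\frac{E[F_mZ_m^2]}{P_m}\le\frac43\,C_0\sum_mm^4\,E[F_mZ_m].$$

If $F_m=1$, then $m\le2\max(1,T)$. A second use of eq. (4.5) gives the bound in eq. (4.9).

### 4.3 Dependence on the shower cut-off

Lowering the cut-off increases $T$ and with it the bound (4.9). Late emissions, however, should hardly move an infrared-safe jet. Let $D_m$ be the displacement $D$ of the configuration reached after $\min(T,m)$ trials. We express this expectation as a third assumption.

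**(S)** For some $\beta>5$ and all $m=2,4,\dots$, the cross section of the unmodified generator for $\|D_m-D_{m/2}\|>m^{-\beta}$ is at most $C_2\,m^{-\beta}$.

This is a quantitative form of infrared safety. It is expected when the effect of soft emissions falls as a power of their scale while their number grows more slowly than any power. We do not derive it for a specific shower.

Following the randomised multilevel construction of Rhee and Glynn [23], we draw $m$ as before and set

$$W''=\frac{\Delta_m}{P_m},\qquad \Delta_1=Z_1(x-D_1),\qquad \Delta_m=Z_m(x-D_m)-Z_m(x-D_{m/2}).\tag{4.10}$$

Both terms in $\Delta_m$ are computed from the same run.

**Result 4.** *Assume (R), (L) and (S). Then $E[W'']=w(x)$ for almost every $x\in\mathcal X$, and*

$$\int_{\mathcal X}dx\;E[W''^2]\le\frac43|\mathcal X|\,C_0^2+\frac43\sum_{m=2,4,\dots}\Big(|\mathcal X|\,C_1^2\,m^{10-2\beta}+2C_0C_2\,m^{4-\beta}\Big)<\infty.\tag{4.11}$$

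*The bound depends on the shower only through $L$, $\beta$ and $C_2$, and at most $3/2$ trials are decided per run on average. Variance and cost are thus bounded independently of the cut-off whenever (L) and (S) hold uniformly in it.*

For the proof we distinguish two cases. If $\|D_m-D_{m/2}\|\le m^{-\beta}$, eq. (4.7) gives $\Delta_m^2\le C_1^2m^{8-2\beta}$. Otherwise eq. (4.6) gives

$$\Delta_m^2\le C_0m^2\,\big[Z_m(x-D_m)+Z_m(x-D_{m/2})\big].$$

We apply eq. (4.5) with $F$ the indicator of this second case and integrate over all $x$. After the shift $x\to a$, each of the two terms in the bracket yields the cross section appearing in (S). Hence

$$\int_{\mathcal X}dx\;E[\Delta_m^2]\le|\mathcal X|\,C_1^2\,m^{8-2\beta}+2C_0C_2\,m^{2-\beta}.\tag{4.12}$$

Dividing by $P_m$, summing over $m$ and using $\Delta_1\le C_0$ proves eq. (4.11).

For the mean value, let $w_m$ be the event weight of the generator stopped after $m$ trials. Eq. (4.5) gives $E[Z_m(x-D_m)]=w_m(x)$. In the second term of $\Delta_m$, the point $a=x-D_{m/2}$ does not depend on the trials after the first $m/2$. These integrate to one, so this term has the mean value $w_{m/2}(x)$.

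By eq. (4.12) and the Cauchy–Schwarz inequality, $\sum_mE|\Delta_m|$ is finite for almost every $x\in\mathcal X$. The series therefore telescopes to $E[W'']=\lim_mw_m(x)$. Finally, $\int dx\,|w_m-w|$ is at most twice the cross section for $T>m$, which tends to zero. The limit is thus $w(x)$ almost everywhere.

Unlike $W'$, the estimator $W''$ can be negative. The constants in Results 3 and 4 are worst-case values and have not been optimised.

### 4.4 Top-quark mass extraction

Let $\bar B\ge0$, and suppose that the data follow the generator with the top-quark mass $m_t^0$. The function $P(x|m_t)=w(x|m_t)/\sigma_{\rm fid}(m_t)$ is then the true distribution at $m_t=m_t^0$. Jensen's inequality gives

$$\int dx\;P(x|m_t^0)\,\ln\frac{P(x|m_t)}{P(x|m_t^0)}\le0,\tag{4.13}$$

with equality only if the two distributions agree. The expected log-likelihood is therefore maximal at the input mass. Shifts of the kind seen in refs. [8, 11], which arise from emissions present in the events but absent from the weights, cannot occur.

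In practice, each weight is an average of $K$ independent copies of $W$ or $W'$. The logarithm of such an average is biased at finite $K$, but the likelihood itself is not. If independent runs are used for different events, the product of the averages is a non-negative, unbiased estimate of $\prod_iw(x_i|m_t)$. Its relative variance is

$$\prod_{i=1}^N\Big(1+\frac{\kappa_i}K\Big)-1,\qquad \kappa_i=\frac{\mathrm{Var}\,W(x_i)}{w(x_i)^2}.\tag{4.14}$$

The normalisation $\sigma_{\rm fid}(m_t)$ is an ordinary Monte Carlo integral and can be computed beforehand.

These are the properties required by the pseudo-marginal theorem [24]. Consider a Metropolis chain in which the likelihood is replaced by a non-negative unbiased estimate, retained until the next accepted step. The theorem states that the stationary distribution of this chain has the exact posterior as its marginal. Given $\sigma_{\rm fid}$, the NLO+PS posterior for $m_t$ is thus obtained without approximation at any $K$.

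## 5 Conclusion

We have extended the event weights of the Matrix Element Method from one additional parton to the complete matched parton shower. For any number of jets and any generator satisfying (A) and (B), the NLO+PS cross section at a measured event is the exact mean value of eq. (3.3). The variance is given by eq. (3.8) and is finite under the boundedness conditions of Result 2. This answers the question raised in ref. [5] of how to include the shower in the likelihood.

For single top-quark production with showers satisfying (R) and (L), we have bounded the variance by the fourth moment of the number of trials. Under the further assumption (S), variance and cost stay bounded as the cut-off is lowered.

The weights are exact with respect to the generator and share its theoretical uncertainties. Hadronisation and the underlying event still have to be described by transfer functions or by calibration. For showers with general recoil we have proved that the variance is finite, but not that it grows only polynomially with the multiplicity. An implementation is needed to determine the best windows and the computing time in a realistic analysis.

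## A Phase space parameterisation at fixed jet variables

The phase space measure is

$$dR_M=(2\pi)^4\,\delta^4\Big(P-\sum_ip_i\Big)\prod_{i=1}^M\frac{d^3p_i}{(2\pi)^3\,2E_i},$$

with $P^0=\sqrt s\,(\xi_++\xi_-)/2$, $P^z=\sqrt s\,(\xi_+-\xi_-)/2$ and $\vec P^\perp=0$. Integrating over the momentum fractions gives $\xi_\pm=\sum_i(E_i\pm p_i^z)/\sqrt s$ and

$$d\xi_+d\xi_-\,dR_M=\frac{2(2\pi)^{4-3M}}s\;\delta^2\Big(\sum_i\vec p_i^{\,\perp}\Big)\prod_{i=1}^M\frac{d^3p_i}{2E_i}.\tag{A.1}$$

A jet with at least two constituents has a mass $\mu>0$ almost everywhere. Let $\Lambda(J)$ consist of three steps:

1. a boost along the first transverse axis with rapidity $\operatorname{arsinh}(J^\perp/\mu)$,
2. a boost along the beam by the rapidity of $J$,
3. a rotation about the beam by the azimuth of $J$.

It maps $(\mu,\vec0)$ to $J$. We write $p_i=\Lambda(J)\hat p_i$ and insert $1=\int d^4J\,\delta^4(J-\sum_{i\in I}p_i)$. Lorentz invariance at fixed $J$, together with $d^4J=d\mu^2\,d^3J/(2E)$, gives

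$$\prod_{i\in I}\frac{d^3p_i}{2E_i}=\frac{d^3J}{2E}\,d\Omega_I,\qquad 
d\Omega_I=d\mu^2\;\delta^4\Big((\mu,\vec0)-\sum_{i\in I}\hat p_i\Big)\prod_{i\in I}\frac{d^3\hat p_i}{2\hat E_i}.\tag{A.2}$$

For a single constituent, $\mu$ is its mass and $d\Omega_I$ is absent.

For $k\ge2$, at fixed $\mu_k$,

$$J_k^\perp=\frac{\sqrt{E_k^2-\mu_k^2}}{\cosh\eta_k},\qquad 
\frac{d^3J_k}{2E_k}=\frac{J_k^\perp}{2\cosh\eta_k}\,dE_k\,d\eta_k\,d\phi_k.\tag{A.3}$$

For the first jet, $d^3J_1=d^2J_1^\perp\,J_1^\perp\cosh\eta_1\,d\eta_1$. The $\delta$-function in eq. (A.1) removes the transverse integration and fixes

$$\vec J_1^{\,\perp}=-\sum_{k\ge2}\vec J_k^{\,\perp}-\sum_{i\in I_0}\vec p_i^{\,\perp},\qquad 
E_1=\sqrt{\mu_1^2+(J_1^\perp\cosh\eta_1)^2}.\tag{A.4}$$

All $J_k$, and hence all $p_i=\Lambda(J_k)\hat p_i$, are now explicit functions of $x$ and $\omega$. Collecting the factors gives eq. (2.4) with

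$$d\omega=\prod_{k=1}^nd\Omega_{I_k}\prod_{i\in I_0}\frac{d^3p_i}{2E_i}.$$

For $M=n=2$, $\mathcal J$ reduces to the Born-level Jacobian of ref. [5], up to the factor $(2\pi)^{-2}$ which is not displayed there.
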